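# An elementary proof of the Poisson limit for the longest cycles of permutations without macroscopic cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz, Mühlbauer, Schäfer and Zeindler proved that the longest cycles of an Ewens permutation conditioned to have no long cycles converge, after scaling, to a Poisson process. We give a short proof of their theorem in full generality. It uses no complex or Fourier analysis, no local limit theorem and no tightness estimate. The proof gives a total variation bound that also implies the other main results of their paper, with better error terms.

## 1. Introduction

Fix $\vartheta>0$ and $0<a_1\le a_2<1$. Let $\alpha=\alpha(n)$ be integers with
$$n^{a_1}\le\alpha\le n^{a_2}.$$
Among the permutations of $\{1,\dots,n\}$ with no cycle longer than $\alpha$, choose one with probability proportional to $\vartheta^{\#\text{cycles}}$. Let $C_j$ be its number of cycles of length $j$, and let $\ell_1\ge\ell_2\ge\cdots$ be its cycle lengths. Define $x>0$, $\mu_j$ and $\mu$, all depending on $n$, by
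$$\sum_{j=1}^{\alpha}\vartheta x^j=n,\qquad \mu_j=\frac{\vartheta x^j}{j},\qquad \mu=\mu_\alpha. \tag{1}$$

The main theorem of [2] is the following. We use the numbering of the arXiv version of that paper.

**Theorem 1** ([2, Theorem 2.5]). *Suppose that $\mu\to0$, and put $d_t=\max\{\alpha-\lfloor t/\mu\rfloor,0\}$. Then the process*
$$P_t=\sum_{j=d_t+1}^{\alpha}C_j,\qquad t\ge0,$$
*converges weakly in the Skorokhod space $D[0,\infty)$ to a Poisson process of rate $1$.*

### Previous work

The proof in [2] is the only one I know. It rests on the saddle-point theorem for admissible triangular arrays of Betz, Schäfer and Zeindler [3, Proposition 3.2], and on estimates of Manstavičius and Petuchovas [8] for the saddle point and the contour integrand. The saddle-point theorem is applied first to moment generating functions, to obtain the finite-dimensional distributions. It is then applied to mixed fourth moments, to obtain tightness.

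The paper [2] has two further main results, each with its own saddle-point analysis: a total variation bound for cycles of length $o(\alpha)$, and a central limit theorem for cycle counts. Judkovich [7] applied Stein's method to the short cycles when $\vartheta=1$ and $\alpha\ge\sqrt{n\log n}$. His argument also uses the asymptotics of [8].

### What is new

Let $Y_1,\dots,Y_\alpha$ be independent Poisson variables with means $\mu_1,\dots,\mu_\alpha$. For $A\subset\{1,\dots,\alpha\}$ write
$$C_A=(C_j)_{j\in A},\qquad Y_A=(Y_j)_{j\in A},\qquad v_A=\sum_{j\in A}j^2\mu_j .$$
Let $W$ consist of the $\lceil\alpha/\log n\rceil$ largest elements of $\{1,\dots,\alpha\}$.

**Theorem 2.** *Fix $\delta\in(0,1)$. Uniformly over all $A$ such that $W\setminus A$ contains at least $\delta|W|$ consecutive integers,*
$$d_{\rm TV}(C_A,Y_A)=O\left((\log n)^3\sqrt{\frac{v_A}{n\alpha}}\right).$$

Theorem 2 and its elementary proof are the contribution of this note. Section 2 proves it, and Section 3 deduces Theorem 1. Section 4, which is not needed for Theorem 1, deduces the remaining main results of [2] in a few lines each.

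The cycle counts have the law of $(Y_j)$ conditioned on $T=\sum_j jY_j$ being equal to $n$. The saddle-point method amounts to computing probabilities such as $\mathbb P(T=n)$ asymptotically. We need only two crude facts instead:

* the mass function of $T$ varies slowly, because $T$ contains many fair coin flips (Lemma 3);
* this mass function is close to its maximum at $n$, by a telescoping identity (Lemma 4).

The conditioning framework is that of Arratia and Tavaré [1], and Theorem 2 is in line with the heuristic in their Section 4. Extracting coin flips from a sum is McDonald's Bernoulli part method [9]. Gaining smoothness from two independent summands is a standard device; see [10]. The auxiliary sequence in Lemma 4 is, up to a shift, the discrete zero-bias distribution of Goldstein and Xia [6]. The unimodality of zero-bias laws goes back to Goldstein and Reinert [5]. Everything we need from these sources is proved below.

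Throughout, $n$ is large. Implied constants depend only on $\vartheta,a_1,a_2$ and on the fixed parameters $\delta,M,K$ where these occur.

## 2. Proof of Theorem 2

### Bounds on the parameters

Since $\vartheta\alpha<n$, we have $x>1$. So $\vartheta x^\alpha=\alpha\mu$ is the largest term of the sum in (1), and it lies between $n/\alpha$ and $n$. Hence
$$0<\log x\le\frac{2\log n}{\alpha},\qquad \mu\ge\frac n{\alpha^2}. \tag{2}$$
For $j\in W$ we have $\alpha-j\le\alpha/\log n$, so $\vartheta x^j\ge e^{-2}\alpha\mu$. Dividing this inequality by $j$, or summing it over $W$ and using (1), gives respectively
$$\mu_j\ge\frac{n}{e^2\alpha^2}\quad(j\in W),\qquad\qquad \mu\le\frac{e^2n\log n}{\alpha^2}. \tag{3}$$
We need no other estimates for $x$.

### Smoothness

For an integer-valued random variable $X$, put
$$L(X)=\sup_{k\in\mathbb Z}\,\bigl|\mathbb P(X=k+1)-\mathbb P(X=k)\bigr|\le1 .$$
By the triangle inequality, the value of $L$ for a mixture of laws is at most the average of its values for those laws. In particular, adding an independent integer-valued variable to $X$ cannot increase $L$.

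**Lemma 3.** *Let $m,r$ be positive integers. Suppose $B\subset\{1,\dots,\alpha\}$ contains an interval $I$ of $2m$ integers on which $\mu_j\ge2r/m$. Then $R=\sum_{j\in B}jY_j$ satisfies*
$$L(R)\le\frac1{rm^2}+e^{-r/2}.$$

*Proof.* Split off a Poisson variable of mean $2r/m$ from each $Y_j$ with $j\in I$. This shows that $R$ has the law of
$$U_1+\dots+U_N+R',$$
where $N$ is Poisson with mean $4r$, the $U_i$ are uniform on $I$, $R'$ is integer-valued, and all these variables are independent. By Markov's inequality,
$$\mathbb P(N<2r)\le 4^r\,\mathbb E\,2^{-N}=(4e^{-2})^r\le e^{-r/2}.$$
It therefore suffices to prove the bound $1/(rm^2)$ conditionally on each value $N\ge2r$.

Write $U_i=\min I+V_i+m\varepsilon_i$, where $V_i$ is uniform on $\{0,\dots,m-1\}$, $\varepsilon_i$ is uniform on $\{0,1\}$, and all these variables are independent. Then $R$ is the sum of
$$Z=V_1+m(\varepsilon_1+\dots+\varepsilon_r),\qquad Z'=V_2+m(\varepsilon_{r+1}+\dots+\varepsilon_{2r}),$$
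and an independent remainder. The variables $Z$ and $Z'$ are independent, with common mass function
$$f(i)=\frac1{m2^{r}}\binom{r}{\lfloor i/m\rfloor}.$$
This function is unimodal. By the usual bound on the central binomial coefficient, its maximum $f^*$ is at most $1/(m\sqrt r)$. Now
$$\mathbb P(Z+Z'=k+1)-\mathbb P(Z+Z'=k)=\sum_{i\in\mathbb Z}\bigl(f(i+1)-f(i)\bigr)f(k-i).$$
By unimodality, the positive increments of $f$ sum to $f^*$ and the negative ones sum to $-f^*$. So the right side has absolute value at most $(f^*)^2\le1/(rm^2)$. ∎

### The probability of hitting the mean

Let $T=\sum_{j=1}^\alpha jY_j$. By (1), it has mean $\sum_j j\mu_j=n$ and variance $v=\sum_j j^2\mu_j\le n\alpha$.

**Lemma 4.** *We have*
$$\mathbb P(T=n)\ge\frac1{7\sqrt{n\alpha}}-2\alpha L(T).$$

*Proof.* Put $p_k=\mathbb P(T=k)$ for $k\in\mathbb Z$. The Poisson identity $\mathbb E[Y_jg(Y_j)]=\mu_j\,\mathbb E\,g(Y_j+1)$ gives
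$$kp_k=\sum_j j\,\mathbb E\bigl[Y_j\mathbf 1_{\{T=k\}}\bigr]=\sum_j j\mu_j\,p_{k-j}.$$
Define
$$z_k=\frac1v\sum_{j=1}^\alpha j\mu_j\,(p_{k-1}+\dots+p_{k-j}).$$
This is a weighted average of $p_{k-1},\dots,p_{k-\alpha}$, so $|z_k-p_k|\le\alpha L(T)$. Moreover,
$$z_{k+1}-z_k=\frac1v\sum_j j\mu_j\,(p_k-p_{k-j})=\frac{(n-k)p_k}{v}.$$
Thus $z_k$ is maximal at $k=n$. For every $k$ it follows that
$$p_n\ \ge\ z_n-\alpha L(T)\ \ge\ z_k-\alpha L(T)\ \ge\ p_k-2\alpha L(T).$$
By Chebyshev's inequality, $|T-n|\le2\sqrt{n\alpha}$ with probability at least $3/4$. This range contains at most $5\sqrt{n\alpha}$ integers, so some $p_k$ is at least $1/(7\sqrt{n\alpha})$. ∎

### Conditioning

Let $c_1,\dots,c_\alpha$ be nonnegative integers with $\sum_j jc_j=n$. By Cauchy's formula, $n!/\prod_j(j^{c_j}c_j!)$ permutations have these cycle counts. Hence both $\mathbb P(C_j=c_j\text{ for all }j)$ and $\mathbb P(Y_j=c_j\text{ for all }j)$ are proportional to $\prod_j(\vartheta/j)^{c_j}/c_j!$. It follows that $(C_j)$ has the law of $(Y_j)$ given $T=n$.

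Put $S=\sum_{j\in A}jY_j$, $R=T-S$ and $q(k)=\mathbb P(R=k)$. Since $R$ is independent of $Y_A$, the law of $C_A$ has density $q(n-S)/\mathbb P(T=n)$ with respect to the law of $Y_A$. Also $\mathbb P(T=n)=\mathbb E\,q(n-S')$, where $S'$ is an independent copy of $S$. Therefore
$$d_{\rm TV}(C_A,Y_A)=\frac{\mathbb E\,\bigl|q(n-S)-\mathbb E\,q(n-S')\bigr|}{2\,\mathbb P(T=n)}
\le\frac{L(R)\,\mathbb E|S-S'|}{2\,\mathbb P(T=n)}
\le\frac{L(R)\sqrt{v_A}}{\mathbb P(T=n)}, \tag{4}$$
where the last step uses $\mathbb E(S-S')^2=2v_A$.

By (3) and the hypothesis on $A$, Lemma 3 applies to $R$ with
$$m=\Bigl\lfloor\frac{\delta|W|}2\Bigr\rfloor\asymp\frac{\alpha}{\log n},\qquad r=\Bigl\lfloor\frac{mn}{2e^2\alpha^2}\Bigr\rfloor\asymp\frac{n}{\alpha\log n}.$$
Since $r$ exceeds a fixed positive power of $n$, the term $e^{-r/2}$ is negligible, and
$$L(T)\le L(R)=O\left(\frac{(\log n)^3}{n\alpha}\right).$$
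In particular $\alpha L(T)=o(1/\sqrt{n\alpha})$, because $\alpha\le n^{a_2}$. Lemma 4 now gives $\mathbb P(T=n)\ge1/(8\sqrt{n\alpha})$. Inserting these two bounds into (4) proves Theorem 2. ∎

## 3. Proof of Theorem 1

Let $\Pi$ be a Poisson process of rate $1$, with jump times $\Gamma_1<\Gamma_2<\cdots$. The increments
$$N_i=\Pi((i+1)\mu)-\Pi(i\mu),\qquad i\ge0,$$
are independent Poisson variables of mean $\mu$. The next statement needs no assumption on $\mu$.

**Proposition 5.** *Fix $M>0$ and put $h=\lceil M/\mu\rceil$. Then*
$$d_{\rm TV}\bigl((C_{\alpha-i})_{0\le i<h},\,(N_i)_{0\le i<h}\bigr)=O\left((\log n)^3\sqrt{\frac{(1+\mu)\alpha}{n}}\right)=o(1).$$

*Proof.* By (2), $h\le1+M\alpha^2/n=o(|W|)$. So Theorem 2 applies to $A=\{\alpha-h+1,\dots,\alpha\}$ with $\delta=1/2$. Since $j^2\mu_j=\vartheta jx^j$ increases with $j$,
$$v_A\le h\alpha^2\mu\le(M+\mu)\alpha^2 .$$
This gives the stated bound with $Y_{\alpha-i}$ in place of $N_i$.

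The means of $Y_\alpha$ and $N_0$ agree. For $1\le i<h$ we have $i<M/\mu\le M\alpha^2/n$, so (2) gives
$$\frac{\mu_{\alpha-i}}{\mu}=\frac{x^{-i}}{1-i/\alpha}=1+O\left(\frac{\alpha\log n}{n}\right).$$
The total variation distance between two Poisson laws is at most the difference of their means. Since $(h-1)\mu<M$, replacing the $Y_{\alpha-i}$ by the $N_i$ therefore costs at most
$$\sum_{1\le i<h}|\mu_{\alpha-i}-\mu|=O\left(\frac{\alpha\log n}{n}\right),$$
which is within the stated bound. That bound tends to zero because, by (3), $(1+\mu)\alpha/n\le\alpha/n+e^2(\log n)/\alpha$. ∎

*Proof of Theorem 1.* Fix $M>0$. For large $n$ and all $t\le M$,
$$P_t=\sum_{0\le i<\lfloor t/\mu\rfloor}C_{\alpha-i}.$$
By Proposition 5, the whole path $(P_t)_{t\le M}$ is within total variation distance $o(1)$ of the path
$$\Pi_n(t)=\sum_{0\le i<\lfloor t/\mu\rfloor}N_i=\Pi\bigl(\mu\lfloor t/\mu\rfloor\bigr),\qquad t\le M .$$
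The process $\Pi_n$ is $\Pi$ with each jump time rounded up to a multiple of $\mu$.

Almost surely, $\Pi$ has finitely many jumps in $[0,M]$, at distinct points of $(0,M)$. Since $\mu\to0$, the rounded times are eventually also distinct points of $(0,M)$. The piecewise linear time change of $[0,M]$ that matches the two sets of times then turns one path into the other, and it moves no point by more than $\mu$. Hence $\Pi_n\to\Pi$ almost surely in $D[0,M]$.

Thus $(P_t)$ converges weakly to $\Pi$ in $D[0,M]$ for every $M>0$. This implies weak convergence in $D[0,\infty)$ [4, Theorem 16.7]. ∎

## 4. The other main results of [2]

**Corollary 6 (longest cycles in all regimes).** *For fixed $K$, and with no assumption on $\mu$,*
$$d_{\rm TV}\bigl((\alpha-\ell_k)_{k\le K},\ (\lfloor\Gamma_k/\mu\rfloor)_{k\le K}\bigr)\to0 .$$

*Proof.* The variable $C_{\alpha-i}$ counts the $k$ with $\alpha-\ell_k=i$. Almost surely, $N_i$ counts the $k$ with $\lfloor\Gamma_k/\mu\rfloor=i$. So the two vectors coincide whenever $C_{\alpha-i}=N_i$ for all $i<h$ and $\Gamma_K<M$. Using a maximal coupling in Proposition 5, the upper limit of the distance is at most $\mathbb P(\Gamma_K\ge M)$. Let $M\to\infty$. ∎

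This single statement contains Propositions 2.2 and 2.3 and Corollary 2.6 of [2]:

* If $\mu\to\infty$, then $\ell_1=\dots=\ell_K=\alpha$ with probability tending to $1$.
* If $\mu\to\lambda\in(0,\infty)$, then $(\alpha-\ell_k)_{k\le K}$ converges in law to $(\lfloor\Gamma_k/\lambda\rfloor)_{k\le K}$.
* If $\mu\to0$, then $\mu(\alpha-\ell_1,\ell_1-\ell_2,\dots,\ell_{K-1}-\ell_K)$ converges in law to a vector of independent exponential variables of mean $1$.

**Corollary 7 (short cycles).** *Uniformly for $1\le b\le\alpha/2$,*
$$d_{\rm TV}\bigl((C_1,\dots,C_b),(Y_1,\dots,Y_b)\bigr)=O\left(\frac{b\,n^{b/\alpha}(\log n)^3}{\sqrt{n\alpha}}\right).$$

*Proof.* The set $A=\{1,\dots,b\}$ is disjoint from $W$. By (2), $v_A\le\vartheta b^2x^b\le\vartheta b^2n^{2b/\alpha}$. Apply Theorem 2. ∎

This improves both bounds of [2, Theorem 2.8], as the table shows. Here $\epsilon>0$ is arbitrary.

| Range | Bound in [2] | Corollary 7 |
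|---|---|---|
| $b=o(\alpha)$ | $n^\epsilon(\alpha/n)^{5/12}$ | $n^\epsilon(\alpha/n)^{1/2}$ |
| $b=o(\alpha/\log n)$ | $\dfrac\alpha n+\dfrac{b\log n}{n^{5/12}\alpha^{7/12}}$ | $\dfrac{b(\log n)^3}{\sqrt{n\alpha}}$ |

In the second row, the ratio of the new bound to the second term of the old one is $(\log n)^2(\alpha/n)^{1/12}$, which tends to zero.

**Corollary 8 (central limit theorem).** *Fix $K$. Uniformly over all $A\subset\{1,\dots,\alpha\}$ with $|A|=K$,*
$$d_{\rm TV}(C_A,Y_A)=O\bigl((\log n)^{7/2}\alpha^{-1/2}\bigr).$$
*In particular, let $j_1(n),\dots,j_K(n)\le\alpha$ be distinct, with $\mu_{j_k}\to\infty$ for each $k$. Then the variables $(C_{j_k}-\mu_{j_k})/\sqrt{\mu_{j_k}}$ converge jointly in law to independent standard normal variables.*

*Proof.* The set $W\setminus A$ is a union of at most $K+1$ intervals, so Theorem 2 applies with $\delta=1/(2K+2)$. By (3), $v_A\le K\alpha^2\mu=O(n\log n)$, which gives the bound. The last assertion then follows from the central limit theorem for the independent Poisson variables $Y_{j_k}$. ∎

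That last assertion is [2, Theorem 2.9].
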